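\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\sh}{{\bigcirc}}
\newcommand{\Asm}{\mathbf{Asm}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\Conn}{\mathsf{Conn}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Cyl}{\mathrm{Cyl}}
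\newcommand{\rec}{\mathsf{rec}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mt}{\widetilde{M}}

\title{Sheaves of Cubical Assemblies and a Univalent and Impredicative
Universe with Propositional Resizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We localize the cubical assembly model to obtain a model of homotopy type
theory with propositional resizing in which the lowest univalent universe is
impredicative, contains the natural numbers and is closed under pushouts. A
further localization has the realizability topos as its category of sets and
satisfies Whitehead's principle. We also show that the small higher inductive
types of the cubical assembly model are equivalent to their impredicative
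encodings.
\end{abstract}

\section{Introduction}

There are two ways of making \emph{homotopy type theory} \cite{hott}
impredicative. One is the \emph{propositional resizing axiom}, by which every
homotopy proposition has a copy in the lowest universe. The other is an
\emph{impredicative universe} $\U$, which contains $\prod_{x:A}B(x)$ for every
type $A$ and every $B:A\to\U$. The case of interest is that $\U$ also contains
data such as the natural numbers. Uemura \cite{uemura} obtained such a universe,
satisfying univalence, in \emph{cubical assemblies}, and showed that resizing
into it fails. He asked whether some model has both forms of impredicativity. He
also recorded Awodey's question whether the higher inductive types of his model
agree with their impredicative encodings, and explained why the model should not
be regarded as a realizability $\infty$-topos.

The positive results on resizing known to us restrict either the propositions or
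the dimension. Swan \cite{swan-nn} classifies the double negation stable
propositions, and has announced that cubical assemblies have no classifier for
all propositions \cite{swan-sub}. Van den Berg \cite{vdberg} obtains resizing for
an impredicative universe of $0$-types, with weakened computation rules. Anel,
Awodey and Barton \cite{aab}, following \cite{ae}, have announced an effective
$\infty$-topos with an impredicative univalent universe of $n$-types for each
finite $n$. Maruyama \cite{mar1,mar2} constructs higher realizability toposes
with subobject classifiers and univalent universes. In these $\infty$-categories
every object is truncated, so no universe in them contains all the spheres.

In this paper we remove both restrictions. Over any non-trivial partial
combinatory algebra $\A$ we prove the following.
\begin{itemize}
\item There is a model of type theory with a hierarchy of univalent universes,
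pushouts and propositional resizing whose lowest universe is impredicative,
contains $\N$ and is closed under pushouts (Theorem~\ref{thm:main}). Dependent
products in this universe satisfy the judgmental $\beta$- and $\eta$-rules. This
answers Uemura's question.
\item Higher inductive types with small parameters in the original cubical
assembly model are equivalent to their unrefined impredicative encodings
(Corollary~\ref{cor:enc}). This answers Awodey's question.
\item There is a second model, again with pushouts, resizing and a univalent and
impredicative universe, whose sets form the realizability topos $\RT(\A)$ and
which satisfies countable choice and Whitehead's principle. In it the discrete
types in the sense of realizability, of all dimensions at once, are classified by
one univalent universe. That universe is closed under pushouts and, up to
equivalence, under all products (Theorem~\ref{thm:topos}).
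\end{itemize}

Both models consist of the modal types for a lex modality built from two known
ingredients. The first is Sattler's semisimplicial modality \cite{sattler} (see
also \cite{crs,chs}), which allows a proposition to be proved on vertices. The
second is nullification at well-supported propositions, used by Swan and Uemura
\cite{su} to force Church's thesis. Our main observation is that an assembly
differs from its modest reflection by a \emph{connected} cover, and that modest
types are already null for such covers. Inverting these covers therefore makes
every proposition small while keeping the impredicative universe closed under
colimits.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:M} develops the
semisimplicial modality in cubical assemblies, and Section~\ref{sec:sheaf}
combines it with nullification. The three results are proved in
Sections~\ref{sec:resizing}, \ref{sec:enc} and \ref{sec:topos}.

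\section{The Cubical Assembly Model}\label{sec:prelim}

We work in ZFC with an increasing sequence of Grothendieck universes, the first
of which contains $\A$, and consider only data lying in one of them. We write
$E(a)\subseteq\A$ for the set of realizers of an element $a$ of an assembly. An
assembly is \emph{modest} if distinct elements share no realizer, and
\emph{partitioned} if each element has exactly one realizer. A family $K$ of
assemblies over $Z$ is \emph{well-supported} if some element of $\A$ sends each
realizer of each $z\in Z$ to a realizer of some element of $K(z)$. The
propositional truncation of $K$ in $\Asm$ is written $\supp K$.

Let $\Box$ be the category whose objects are natural numbers and whose morphisms
$c\to d$ are the monotone maps $2^c\to2^d$. A \emph{context} is a presheaf of
assemblies on $\Box$, a \emph{family} is a dependent presheaf, and a \emph{type}
is a family with a fibration structure. Cofibrations are decidable sieves. We use
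the following from \cite{uemura,su,cchm}.
\begin{itemize}
\item Types model dependent sums and products, path and identity types, finite
coproducts, natural numbers and gluing. There are univalent universes
$\U:\V_0:\V_1:\cdots$. Up to isomorphism, $\V_n$ classifies the types with fibres
in the $n$-th Grothendieck universe, and the impredicative universe $\U$
classifies the types with modest fibres. As in \cite{uemura}, universes are \`a
la Tarski and decoding preserves sums and products up to isomorphism.
\item A family $K$ of assemblies over $Z$ gives a \emph{constant} type
$\Delta Z\vdash\Delta K$, all of whose paths are constant. It also gives a
\emph{codiscrete} type $\Delta Z\vdash\nabla K$ with $\nabla K(c,z)=K(z)^{2^c}$,
which is a homotopy proposition.
\item A type is contractible if and only if it has an operation extending partial
elements defined on cofibrations. If $f:A\to B$ is an equivalence and $a$ is such
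a partial element of $A$, then from an extension of $fa$ one obtains an extension
of $a$.
\end{itemize}
From now on ``proposition'' means homotopy proposition. For $\Gamma\vdash A$ we
write $\Gamma_0$ and $A_0$ for the assembly and the family of vertices. Sections
of $A$ over $\Delta\Gamma_0\to\Gamma$ are the same as sections of $A_0$ over
$\Gamma_0$.

\subsection{Higher Inductive Types}

Swan and Uemura \cite[Section 3]{su}, following \cite{chm}, construct
suspensions, propositional truncations $\|A\|$ and a type $\mathcal K_B$ as
$W$-types with reductions. For $a:A\vdash B(a)$, the type $\mathcal K_B$ has a
point $\mathsf{ext}(a,f)$ for each $f:B(a)\to\mathcal K_B$ and paths from it to
every $f(b)$. The nullification of $X$ at $B$ is the instance of $\mathcal K$
whose arities are the $B(a)$, their suspensions, and an empty type for each $x:X$
\cite[Section 2]{rss}. Pushouts are obtained in the same way as suspensions
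(Appendix~\ref{app:push}).

Let $\T$ be the constant type on the assembly $\{0,1\}$ in which every element of
$\A$ realizes both points. An element of $X^\T$ is a pair of elements of $X$ with
a common realizer, and is realized by their common realizers. So $X$ is modest
exactly when $X\to X^\T$ is an isomorphism.

\begin{proposition}\label{prop:trees}
Pushouts, propositional truncations, the types $\mathcal K_B$ and nullifications
are modest when all their parameters are modest. The comparison map
$A^\T\sqcup_{C^\T}B^\T\to(A\sqcup_CB)^\T$ is an isomorphism for all spans of
types.
\end{proposition}

\begin{proof}
Elements of these types are well-founded trees in normal form. A realizer of a
tree consists of a realizer of the label of its root and a tracker for its family
of subtrees. A label consists of elements of the parameters together with modest
data, namely a constructor tag, points of $\I$ and a cofibration. If the
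parameters are modest, two trees with a common realizer have the same root label,
and their corresponding subtrees have common realizers. They are equal by
induction.

In a pushout the parameters occur only at the leaves. The same induction shows
that two trees with a common realizer have the same shape and that their
corresponding leaves have common realizers. Such a pair is the same thing as a
tree with leaves in $A^\T$, $B^\T$ and $C^\T$, with the same realizers.
\end{proof}

\subsection{Modalities}

We use the theory of modalities of Rijke, Shulman and Spitters \cite{rss}. A
modality $\sh$ is a reflective subuniverse closed under dependent sums, and $A$
is \emph{$\sh$-connected} if $\sh A$ is contractible. Modal types are closed
under products, path types and retracts. A map with connected fibres into a modal
type is a reflection. The modality is \emph{lex} if path types of connected types
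are connected. Equivalently, $\sh$ preserves pullbacks, and then
$\sh\Path(x,y)\simeq\Path(\eta x,\eta y)$. A type $X$ is \emph{$Z$-null} if
$X\to X^Z$ is an equivalence. Nullification at a family of propositions is a lex
modality.

Let $\sh$ be lex. We call a type $Z$ \emph{$\sh$-flat} if $\prod_{z:Z}F(z)$ is
$\sh$-connected whenever every $F(z)$ is.

\begin{proposition}\label{prop:flat}
If $Z$ is $\sh$-flat, then $\sh$ preserves $Z$-null types. If $\N$, $2$ and $Z$
are $\sh$-flat, then so is $\|Z\|$.
\end{proposition}

\begin{proof}
The fibres of $X^Z\to(\sh X)^Z$ are products over $Z$ of connected types, so this
map is a reflection. Hence $\sh X\to(\sh X)^Z$ is the image under $\sh$ of
$X\to X^Z$, which proves the first claim.

Flat types are closed under dependent sums. They are closed under pushouts
because connected types are closed under pullbacks. So they are closed under
joins and sequential colimits, and $\|Z\|$ is the sequential colimit of the join
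powers of $Z$ \cite{join}.
\end{proof}

\section{The Semisimplicial Modality}\label{sec:M}

The modality of this section and Proposition~\ref{prop:pointwise} are due to
Sattler \cite{sattler}, who works with presheaves on finite posets. We give
proofs for $\Box$ and for assemblies, since we need to control modestness and
realizers.

\subsection{Simplices}

For a finite lattice $P$, let $\y P$ be the presheaf of monotone maps $2^c\to P$.
It is a retract of a representable. A context $\Gamma$ has an underlying
simplicial assembly $S\Gamma$ with $(S\Gamma)_n=\mathrm{Hom}(\y[n],\Gamma)$. The
functor $S$ preserves limits and unions of subobjects, and $S\y P$ is the nerve
$NP$. For a family $\Gamma\vdash A$ and a simplicial map $J\to S\Gamma$, a
\emph{section of $A$ over $J$} is a lift to $S(\Gamma.A)$. If $J$ is a union of
faces of $N[n]$, this is the same as a section over the corresponding union of
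faces of $\y[n]$, which is a cofibration. We say that $A$ \emph{has boundary
fillers} if there is an operation, tracked uniformly in $n$ and in the simplex of
$S\Gamma$, extending sections over $\partial N[n]$ to $N[n]$.

\begin{proposition}\label{prop:anodyne}
Let $\Gamma\vdash A$ be a type.
\begin{enumerate}
\item The type of extensions to $\y[n]$ of a section of $A$ over a horn is
contractible.
\item Let $J_n\subseteq J'_n$ be weak equivalences of simplicial sets that are
finite in each dimension and computable uniformly in $n$. For any map
$J'_n\to S\Gamma$, sections of $A$ over $J_n$ extend to $J'_n$.
\end{enumerate}
The operations are tracked uniformly in all the data and stable under base
change.
\end{proposition}

The proof is in Appendix~\ref{app:anodyne}.

A \emph{semisimplicial} map is required to commute with face operators only.
Semisimplicial maps out of a simplicial set $J$ correspond to simplicial maps out
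of $LJ$, the free simplicial set on the semisimplicial set underlying $J$. The
counit $\varepsilon:LJ\to J$ is a weak equivalence, since it realizes to the
comparison between the fat and the ordinary realization
\cite[Appendix A]{segal}.

\subsection{The Modality}

\begin{definition}
For a context $\Gamma$, let $M\Gamma(c)$ be the assembly of semisimplicial maps
$N2^c\to S\Gamma$. For a family $\Gamma\vdash A$, let $M\Gamma\vdash\Mt A$ be the
family whose fibre at $g$ consists of the semisimplicial sections of $A$ over
$g$. Applying $S$ to cubes gives $\eta:\Gamma\to M\Gamma$. We put
$MA:=\eta^*\Mt A$.
\end{definition}

Maps $X\to M\Gamma$ correspond to semisimplicial maps $SX\to S\Gamma$, and
likewise for sections. Thus $A\mapsto MA$ is the monad of an adjunction, with
unit $\eta_A$ and multiplication $\mu_A$, and it is stable under base change. For
$\Gamma.A\vdash B$ we also write $\Mt B$ for the base change of $\Mt B$ along
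$\Gamma.MA\to M(\Gamma.A)$. The definition gives
\begin{equation}\label{eq:sigma}
M1\cong1,\qquad M\Big(\sum_{a:A}B(a)\Big)\cong\sum_{w:MA}\Mt B(w),\qquad
\Mt B(\eta a)=M(B(a)).
\end{equation}
The fibres of $\Mt A$ are formed from those of $A$ by products and equalizers.
They are therefore modest, or in a given Grothendieck universe, when those of $A$
are.

\begin{proposition}\label{prop:Mfib}
If $A$ is a type, then so is $\Mt A$, stably under base change. If moreover $A$
has boundary fillers, then $\Mt A$ is contractible.
\end{proposition}

\begin{proof}
A composition problem at stage $c$ consists of an end-point $e$, a semisimplicial
map $g:N(2^c\times[1])\to S\Gamma$, a decidable sieve $\varphi$ on $c$, and a
semisimplicial section $a$ over $(S\varphi\times N[1])\cup(N2^c\times\{e\})$.

The simplicial set $N([m]\times[1])$ is free on its semisimplicial set of strict
chains. So for each $s:[m]\to2^c$, the values of $g\circ(s\times\id)$ on strict
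chains determine a simplicial map $g_s:N([m]\times[1])\to S\Gamma$. These maps
are compatible with taking faces of $s$. We define sections $h_s$ over $g_s$ by
recursion on $m$. If $s\in S\varphi$, which is decidable, let $h_s$ be given by
$a$. Otherwise $a$ and the sections already defined for the faces of $s$ give a
section over $(\partial N[m]\times N[1])\cup(N[m]\times\{e\})$, and we extend it
by Proposition~\ref{prop:anodyne}(2).

The restrictions of the $h_s$ to the other end-point form a semisimplicial
section that solves the problem. For $\sigma:c'\to c$, induction on $m$ shows
that the restricted problem assigns $h_{\sigma s}$ to $s$. So the solution is
natural in $c$.

For the second claim, extend a semisimplicial section over $S\varphi$ to $N2^c$
by the same recursion, using the boundary fillers at simplices outside
$S\varphi$. This is natural in $c$ for the same reason.
\end{proof}

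\begin{theorem}\label{thm:M}
$M$ is a lex modality on each of the universes $\U,\V_0,\V_1,\dots$.
\end{theorem}

\begin{proof}
By stability under base change, the functorial action of $M$ is a term
$(A\to B)\to(MA\to MB)$. Hence $M$ preserves homotopies and equivalences.

We first show that $z:MA\vdash F(z):=\sum_{a:A}\Path(\eta a,z)$ has boundary
fillers. For a simplicial set $J$, put
\[
\Cyl(J):=J\sqcup_{L(J\times\{0\})}L(J\times N[1]).
\]
The inclusion $J\to\Cyl(J)$ is a pushout of a trivial cofibration. Its evident
retraction restricts to $\varepsilon$ on $L(J\times\{1\})$. Therefore
$L(J\times\{1\})\to\Cyl(J)$ is a trivial cofibration.

An $n$-simplex of $\Gamma.MA$ is an $n$-simplex of $\Gamma$ with a section $z$ of
$A$ over $LN[n]$. For $J=\partial N[n]$ or $N[n]$, a section of $F$ over $J$ is a
section of $A$ over $\Cyl(J)$ that agrees with $z$ on $L(J\times\{1\})$. So we
must extend sections of $A$ along
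\[
\Cyl(\partial N[n])\cup L(N[n]\times\{1\})\subseteq\Cyl(N[n]).
\]
The inclusions of $L(N[n]\times\{1\})$ into both sides are trivial cofibrations,
so this is a weak equivalence. Both sides are computable and finite in each
dimension, and Proposition~\ref{prop:anodyne}(2) applies.

Now $\eta_A$ is the composite of an equivalence $A\to\sum_zF(z)$ and the
projection to $MA$. By \eqref{eq:sigma} and Proposition~\ref{prop:Mfib},
$M\eta_A$ is an equivalence. Since $\mu\circ M\eta=\id=\mu\circ\eta_M$, the map
$\eta_{MA}$ is an equivalence homotopic to $M\eta_A$.

Call $B$ modal if $\eta_B$ is an equivalence. For modal $B$, the function
$f\mapsto\eta_B^{-1}\circ Mf$ is inverse to precomposition with $\eta_A$. Indeed
$Mf\circ\eta_A=\eta_B\circ f$, and for $g:MA\to B$ the map $M(g\circ\eta_A)$ is
homotopic to $Mg\circ\eta_{MA}=\eta_B\circ g$. Modal types are closed under
dependent sums by \eqref{eq:sigma}.

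Finally, let $MA$ be contractible, $x:A$ and $B(y):=\Path(x,y)$. Then
$\sum_w\Mt B(w)\cong M(\sum_yB(y))$ is contractible. Hence so is each
$\Mt B(w)$, in particular $M\Path(x,y)$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
An $M$-modal proposition $\Gamma\vdash P$ has a section if it has one over
$\Delta\Gamma_0$.
\end{proposition}

\begin{proof}
Let $x:\y[n]\to\Gamma$. The monotone map $[n]\times[1]\to[n]$ with
$(k,0)\mapsto0$ and $(k,1)\mapsto k$ contracts $\y[n]$ to a vertex. Transporting
the given element at that vertex yields a section of $P$ over $x$. So $P$ is
contractible over $x$, and sections over the boundary extend. This is uniform in
$n$ and $x$, so $P\simeq MP$ is contractible by Proposition~\ref{prop:Mfib}.
\end{proof}

\section{Sheaf Models}\label{sec:sheaf}

\begin{definition}
A \emph{coverage} is a well-supported family $K$ over an assembly $Z$, both in
the first Grothendieck universe. A type is a \emph{sheaf} if it is $M$-modal and
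$\|\Delta K(z)\|$-null for all $z:\Delta Z$. We write $\Null$ for nullification
at these propositions, and put $\sh X:=M(\Null X)$.
\end{definition}

\begin{proposition}\label{prop:sheaf}
$\sh$ is a lex modality whose modal types are the sheaves. Every constant type is
a sheaf.
\end{proposition}

\begin{proof}
A product over a constant type is computed in $\Asm$ at each stage, so it
commutes with $M$ up to isomorphism. Thus constant types are $M$-flat. By
Proposition~\ref{prop:flat}, $M$ preserves $\|\Delta K(z)\|$-null types. Hence
$\sh X$ is a sheaf, and $X\to\Null X\to\sh X$ is universal among maps to sheaves.
Both modalities are closed under sums and preserve pullbacks, so the same holds
for $\sh$.

The unit $\Delta Y\to M\Delta Y$ is an isomorphism because $N2^c$ is connected. A
function $\|\Delta K(z)\|\to\Delta Y$ is strictly constant, because any two
elements of its domain are joined by a path. Its value can be computed because
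$K$ is well-supported. So $\Delta Y\to(\|\Delta K(z)\|\to\Delta Y)$ is an
isomorphism.
\end{proof}

For $\W$ one of $\U,\V_0,\V_1,\dots$, let $\W_\sh$ be the subtype of sheaves in
$\W$. The next proof does not assume that $\W$ is closed under $\sh$.

\begin{proposition}\label{prop:univ}
$\W_\sh$ is a sheaf.
\end{proposition}

\begin{proof}
Let $P=\|\Delta K(z)\|$. For $X:P\to\W_\sh$, the product $\prod_{p:P}X(p)$ is a
sheaf in $\W$; for $\W=\U$ this is impredicativity. It is equivalent to $X(p)$
for any $p:P$, and to $Y$ if $X$ is constant at a sheaf $Y$. By univalence,
$\prod_P$ is inverse to $\W_\sh\to(P\to\W_\sh)$.

Let $B$ be the tautological type over $\W_\sh$. The type $w:M\W_\sh\vdash\Mt B(w)$
is classified by $\W$. By \eqref{eq:sigma} each $\Mt B(w)$ is a fibre of a map
between $M$-modal types, so it is $M$-modal. The assertion that it is null is
then an $M$-modal proposition, and may be checked for $w=\eta X$, where
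$\Mt B(w)=MX\simeq X$. So $\Mt B$ defines a map $M\W_\sh\to\W_\sh$, which is a
retraction of $\eta$ by univalence.
\end{proof}

The \emph{sheaf model} has the same contexts as before, and its types are the
types equipped with a proof of being a sheaf.

\begin{theorem}\label{thm:model}
For any coverage, the sheaf model supports dependent sums and products, path and
identity types, finite coproducts, natural numbers, pushouts, propositional
truncation and univalent universes $\U_\sh:\V_{0,\sh}:\V_{1,\sh}:\cdots$. The
universe $\U_\sh$ is impredicative, contains $\N$, and is closed under sums and
identity types. The empty type has no closed element.
\end{theorem}

\begin{proof}
Sheaves are closed under sums, products, and path and identity types. They
include the constant types $0$, $1$, $2$ and $\N$, so they are closed under
finite coproducts. All these type formers are inherited with their judgmental
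rules. The universes are sheaves by Proposition~\ref{prop:univ}. They are
univalent because being a sheaf is a proposition, and $\U_\sh$ inherits its
closure properties from $\U$.

Pushouts and truncations are obtained by applying $\sh$ to those of the cubical
assembly model. To retain judgmental computation rules, replace $\sh X$ by the
equivalent pushout of $X\xleftarrow{\id}X\xrightarrow{\eta}\sh X$, with unit
$\inl$. A section over $X$ of a family of sheaves extends to this pushout with
its given values on $\inl$, the other two constructors being handled by modal
induction and its computation path.
\end{proof}

\section{Propositional Resizing in Sheaves}\label{sec:resizing}

An assembly is \emph{connected} if it is non-empty and any two elements are
joined by a finite chain in which consecutive elements share a realizer. A set
$\kappa$ of non-empty subsets of $\A$ is an assembly, with $E(R)=R$ for
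$R\in\kappa$. Let $Z^{\mathrm c}$ be the set of those $\kappa$ that are
connected, with $E(\kappa)=\bigcup\kappa$, and let $K^{\mathrm c}(\kappa)$ be the
assembly $\kappa$. The identity shows that $K^{\mathrm c}$ is well-supported. We
call it the \emph{connected coverage}.

\begin{proposition}\label{prop:modestnull}
Every modest type is $\|\Delta K^{\mathrm c}(\kappa)\|$-null for all
$\kappa:\Delta Z^{\mathrm c}$.
\end{proposition}

\begin{proof}
Put $C=\Delta K^{\mathrm c}(\kappa)$ and let $X$ be modest. A tracked map from a
connected assembly to a modest one is constant, and its value is computed from a
realizer of $\kappa$. So $X\to X^C$ is an isomorphism. Since
$C\times\|C\|\simeq C$, we get
$X^{\|C\|}\simeq X^{C\times\|C\|}\simeq X^C\simeq X$, compatibly with the maps
from $X$.
\end{proof}

\begin{proposition}\label{prop:resize}
Take any coverage for which $\|\Delta K^{\mathrm c}(\kappa)\|$ is $\sh$-connected
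for all $\kappa:\Delta Z^{\mathrm c}$. If $\Gamma\vdash P$ is a proposition and a
sheaf, then $\Gamma\vdash\sum_{X:\U_\sh}(X\simeq P)$ has a section.
\end{proposition}

\begin{proof}
This type is a proposition by univalence and a sheaf by
Proposition~\ref{prop:univ}. By Proposition~\ref{prop:pointwise} we may assume
$\Gamma=\Delta Y$.

For $y\in Y$, let $Q(y)$ be the set of connected components of $P_0(y)$, with
$E(q)=\bigcup_{p\in q}E(p)$. Then $Q$ is a modest family, so $\nabla Q$ is a
proposition in $\U$. Restricting to vertices and taking components gives a map
$P\to\nabla Q$.

A map in the other direction is a section of $P$ over $\Delta Y.\nabla Q$. The
assembly of vertices of this context is $Y.Q$. By
Proposition~\ref{prop:pointwise} again, a section over $\Delta(Y.Q)$ suffices.
Put
\[
\kappa(y,q):=\{E(p)\mid p\in q\}.
\]
This is an element of $Z^{\mathrm c}$ with the same realizers as $q$, so $\kappa$
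is a morphism $Y.Q\to Z^{\mathrm c}$. For each $R\in\kappa(y,q)$ choose $p\in q$
with $E(p)=R$. This defines a family of maps
$K^{\mathrm c}(\kappa(y,q))\to P_0(y)$ tracked by the identity, and hence a map
$\|\Delta K^{\mathrm c}(\kappa(y,q))\|\to P$. Its domain is $\sh$-connected and
$P$ is a sheaf, so we obtain an element of $P$.

Thus $P\simeq\nabla Q$. In particular $\nabla Q$ is a sheaf and lies in $\U_\sh$.
\end{proof}

\begin{theorem}\label{thm:main}
The sheaf model for the connected coverage has all the structure listed in
Theorem~\ref{thm:model}, and in addition:
\begin{enumerate}
\item every proposition, in any context and of any size, is equivalent to one in
the univalent and impredicative universe $\U_\sh$;
\item $\U_\sh$ is closed under pushouts and propositional truncation, with
elimination into all types of the model.
\end{enumerate}
When $\A$ is Kleene's first algebra, there is also a sheaf model with these
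properties that satisfies Church's thesis.
\end{theorem}

\begin{proof}
More generally, take the disjoint union of $K^{\mathrm c}$ with a coverage $K'$
over $Z'$, where $Z'$ and all $K'(z)$ are modest. The first part of the theorem
is the case $Z'=\emptyset$. Claim (1) is Proposition~\ref{prop:resize}.

For (2), let $X$ be modest and let $\Null'X$ be its nullification at the
propositions $\|\Delta K'(z)\|$. It is modest by Proposition~\ref{prop:trees}. By
Proposition~\ref{prop:modestnull} it is also null for the connected coverage, so
$\Null'X\simeq\Null X$. Hence the modest type $M\Null'X$ is a sheaf reflection of
$X$. Apply this to pushouts and truncations of modest types, which are modest by
Proposition~\ref{prop:trees}. The replacement in the proof of
Theorem~\ref{thm:model} preserves modestness for the same reason.

For Church's thesis we follow \cite{su}. Let $Z'=\N^\N$, and let
$K'(f)\subseteq\N$ be the set of indices of $f$, each realized by itself. The
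type $\N\to\N$ is $\Delta Z'$. The type $\Delta K'(f)$ maps to the type of
programs computing $f$, whose truncation in the sheaf model is therefore
inhabited.
\end{proof}

By (1), the map $A\to\prod_{X:\mathsf{hProp}}(A\to X)\to X$ is an equivalence for
every proposition $A$, where $\mathsf{hProp}$ is the type of propositions in
$\U_\sh$. This is the form of resizing refuted for cubical assemblies in
\cite{uemura}. By (2), $\U_\sh$ contains all spheres, so it is not $n$-truncated
for any $n$.

\section{Impredicative Encodings}\label{sec:enc}

The encodings in question were proposed by Shulman \cite{shulman}. Awodey, Frey
and Speight \cite{afs} refine them by naturality conditions in order to obtain
induction. We show that in our models naturality is automatic. The method of
interpolating between two algebras along a connected object is familiar from
parametricity in realizability \cite{frr} and in cubical and cohesive type theory
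\cite{ch,aberle}. Here $\T$ serves as that object.

Let $\W$ be $\U$, or $\U_\sh$ for some coverage. Fix an equational theory in the
extensional internal language of cubical assemblies, possibly with parameters. It
consists of a family of operation symbols, their arities, and a family of strict
equations between terms. Assume that the family $X:\W\vdash\Str(X)$ of algebra
structures is a type.

A path constructor is an $\I$-indexed operation with equations at the end-points.
For the circle, for example, there are constants $b$ and $\ell_i$ for $i:\I$ with
$\ell_0=\ell_1=b$, and $\Str(X)\cong\sum_{x:X}\Path(x,x)$. Pushouts, truncation,
$\mathcal K_B$ and $\N$ are described in the same way. Algebras are closed under
arbitrary products and under equalizers of strict homomorphisms. The
\emph{encoding} of the theory is
\[
H^*:=\prod_{X:\W}\Str(X)\to X.
\]
Below all algebras have carriers in $\W$, and we write $t(A)$ for the value of
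$t:H^*$ at an algebra $A$.

\begin{proposition}\label{prop:natural}
For $t:H^*$ and a strict homomorphism $f:A\to B$, one can construct a path from
$f(t(A))$ to $t(B)$.
\end{proposition}

\begin{proof}
First suppose that $f$ is an equivalence. Gluing $f$ at $i=0$ and $\id_B$ at
$i=1$ onto $B$ gives a path $G:\I\to\W$ from $A$ to $B$. (For $\U_\sh$, the proofs
of being a sheaf extend along the path because they inhabit a proposition.) By
the construction of gluing in \cite{uemura}, $G(i)$ is isomorphic to a subalgebra
of $A^{(i=0)}\times B^{(i=1)}\times B$, and the isomorphism is the canonical one
at the end-points. So $G$ is a path of algebras from $A$ to $B$. Projecting
$t(G(i))$ to $B$ gives the required path.

For general $f$ and $p:\T$, let $[p]$ be the constant type expressing $p=1$, and
put
\[
G_p:=\sum_{b:B}\Big([p]\to\sum_{a:A}\Path(fa,b)\Big):\W.
\]
This is a subalgebra of $B\times(A\times B^\I)^{[p]}$, and the projection
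$\pi_p:G_p\to B$ is a homomorphism. Since $B$ is modest, the function
$p\mapsto\pi_p(t(G_p))$ from $\T$ to $B$ is constant. The map $\pi_0$ is an
isomorphism. The projection $q:G_1\to A$ is a homomorphism and an equivalence,
and $f\circ q$ is homotopic to $\pi_1$. Applying the first case to $q$ and
$\pi_0$, we obtain paths
\[
f(t(A))\sim f(q(t(G_1)))\sim\pi_1(t(G_1))=\pi_0(t(G_0))\sim t(B).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:enc}
Let $H$ be an algebra with a family of strict homomorphisms $\rec_A:H\to A$,
indexed by all algebras $A$, such that $\rec_H$ is homotopic to the identity.
Then $\lambda h.\lambda A.\rec_A(h):H\to H^*$ is an equivalence.
\end{theorem}

\begin{proof}
An inverse is $t\mapsto t(H)$. One composite is $\rec_H$. For the other, apply
Proposition~\ref{prop:natural} to $\rec_A$ and use function extensionality.
\end{proof}

\begin{corollary}\label{cor:enc}
In the cubical assembly model, the natural numbers, the circle, and all
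suspensions, pushouts, propositional truncations and types $\mathcal K_B$ with
parameters in $\U$ are equivalent to their encodings. The same holds for the
natural numbers and for pushouts in $\U_\sh$ in the models of
Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
These types lie in the universe by Proposition~\ref{prop:trees} and
Theorem~\ref{thm:main}. Their recursors compute strictly on point and path
constructors, so they are strict homomorphisms. The total space of
$h:H\vdash\Path(\rec_Hh,h)$ is a subalgebra of $H\times H^\I$, so the induction
principle gives $\rec_H\sim\id$.
\end{proof}

The condition on the parameters cannot be dropped. An encoding always lies in
$\U$, whereas the truncation of Uemura's counterexample to resizing is not
equivalent to any type in $\U$.

\section{A Realizability $\infty$-Topos}\label{sec:topos}

Let $Z^{\mathrm r}$ be the assembly of non-empty subsets $R\subseteq\A$ with
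$E(R)=R$. Let $K^{\mathrm r}(R)$ be the set $R$ with $E(r)=\{r\}$. Throughout
this section we use this \emph{regular coverage}, and write $jA:=\sh\|A\|$.

\subsection{Sets and Choice}

\begin{proposition}\label{prop:support}
For any type $\Gamma\vdash A$, the proposition $jA$ has a section if and only if
$A_0$ is well-supported over $\Gamma_0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:pointwise} we may assume $\Gamma=\Delta Y$. Suppose that
$e$ witnesses well-supportedness. The map $y\mapsto E(y)$ is a morphism
$Y\to Z^{\mathrm r}$. Choosing for each $r\in E(y)$ an element realized by $er$
gives a tracked family of maps $K^{\mathrm r}(E(y))\to A_0(y)$. We get
$\|\Delta K^{\mathrm r}(E(y))\|\to jA$, and hence a section of the sheaf $jA$.

Conversely, restriction to a vertex maps $A$ to $\Delta\supp A_0$. This is a
proposition and a sheaf, so the map factors through $jA$.
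\end{proof}

In particular, the hypothesis of Proposition~\ref{prop:resize} holds.

\begin{proposition}\label{prop:sets}
The category of closed $0$-types of the sheaf model and homotopy classes of maps
is equivalent to $\RT(\A)$.
\end{proposition}

\begin{proof}
As in any model with univalence and pushouts, this category is exact and its
regular epimorphisms are the surjections \cite{sets}. Since paths in constant
types are constant, $\Delta$ embeds $\Asm$ fully in it and preserves finite
limits. Proposition~\ref{prop:support} gives three further facts. First, $\Delta$
preserves and reflects regular epimorphisms. Second, $\Delta X_0\to X$ is
surjective for every $X$. Third, a sheaf proposition $P$ over $\Delta Y$ is
equivalent to $\Delta\supp P_0$, so the image of $\Delta$ is closed under
subobjects.

Consequently every object is the quotient of an equivalence relation in $\Asm$,
every such relation has a quotient, and morphisms correspond to functional
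relations in $\Asm$. This describes the ex/reg completion of $\Asm$, which is
$\RT(\A)$ \cite[Chapter 2]{vanoosten}.
\end{proof}

Define sheaf propositions
\[
\Conn_0(A):=1,\qquad
\Conn_{n+1}(A):=jA\times\prod_{x,y:A}\Conn_n(\Path(x,y)).
\]
For a sheaf $A$, $\Conn_n(A)$ says that $A$ is $(n-2)$-connected in the sheaf
model. Since $\sh$ is lex, induction on $n$ gives
$\Conn_n(A)\leftrightarrow\Conn_n(\sh A)$ for every type $A$.

\begin{proposition}\label{prop:choice}
Let $Y$ be a partitioned assembly. For any types $A(y)$, we have
\[
\Big(\prod_{y:\Delta Y}\Conn_n(A(y))\Big)\to
\Conn_n\Big(\prod_{y:\Delta Y}A(y)\Big).
\]
This applies in particular to $\N$ and $\T$.
\end{proposition}

\begin{proof}
By function extensionality and induction it suffices to treat $j$. Work in a
context $\Gamma$ containing the hypothesis. By Proposition~\ref{prop:support},
some $e$ witnesses that $A_0$ is well-supported over $\Gamma_0\times Y$. Given
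$\gamma$ and a realizer $r$ of it, choose for each $y$ an element of
$A_0(\gamma,y)$ realized by $e\langle r,r_y\rangle$, where $r_y$ is the realizer
of $y$. This is a vertex of the product with a realizer computed from $r$. Now
use Proposition~\ref{prop:support} again.
\end{proof}

\subsection{Whitehead's Principle}

\begin{proposition}\label{prop:whitehead}
A type $A$ is $\sh$-connected if and only if $\prod_{n:\N}\Conn_n(A)$.
\end{proposition}

\begin{proof}
Replacing $A$ by $\sh A$, we must show that a sheaf $\Gamma\vdash A$ with a
section of $\prod_n\Conn_n(A)$ is contractible. By Proposition~\ref{prop:Mfib} it
suffices to give boundary fillers. Let $Y$ be the assembly of boundary problems
$y=(n,x,a)$, where $x\in(S\Gamma)_n$ and $a$ is a section over $\partial N[n]$.
Let $\Delta Y\vdash\Fill(y)$ be the type of extensions of $a$ to $\y[n]$.

\emph{Fillers exist locally.} We construct an element of
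$\prod_k\Conn_k(\Fill(y))$ by recursion on $n$, uniformly in $y$. For $n=0$ this
is the hypothesis. For $n>0$, remove one face from the boundary, leaving a horn,
and let $y'$ be the boundary problem for that face. The type of extensions of the
horn is contractible by Proposition~\ref{prop:anodyne}(1). It is the total space
of a type over $\Fill(y')$ whose fibre at the removed face is $\Fill(y)$. So
$\Fill(y)$ is equivalent to a path type of $\Fill(y')$, which completes the
recursion. By Proposition~\ref{prop:support}, some $e\in\A$ sends each realizer
of a boundary problem to a realizer of some filler.

\emph{Local fillers can be glued.} Put $C_y:=\nabla K^{\mathrm r}(E(y))$. This
proposition is $\sh$-connected by Proposition~\ref{prop:support}. Hence the
canonical map $A\to(C_y\to MA)$ is an equivalence. By the extension property of
equivalences, it suffices to extend $\eta a$ to a section of $MA$ over
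$\y[n]\times C_y$, uniformly in $y$. This amounts to a semisimplicial section of
$A$ over $N[n]\times SC_y$ that is given by $a$ on $\partial N[n]\times SC_y$.

An $m$-simplex of $N[n]\times SC_y$ is a tuple $(s,r_0,\dots,r_m)$ with
$s:[m]\to[n]$ and $r_i\in E(y)$. By recursion on $m$ we assign to it an element
over $xs$ together with a realizer computed from $n$ and the tuple. If $s$ lies
in the boundary, take $as$, with a realizer computed from $r_0$. Otherwise the
elements assigned to the faces form a boundary problem over $xs$. We compute a
realizer $r$ of this problem from $r_0$ and the realizers for the faces, and
choose a filler realized by $er$. The resulting section commutes with faces. It
is tracked because any realizer of the tuple determines the tuple.
\end{proof}

\subsection{The Universe of Null Types}

In $\RT(\A)$ the $\T$-null objects are called \emph{discrete}. In the effective
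topos they are the subquotients of $\N$, by Hyland, Robinson and Rosolini
\cite{hrr}. The next proposition extends the resulting size bound to untruncated
types. Call a sheaf \emph{small} if it is equivalent to one in $\V_{0,\sh}$. By
univalence this is a proposition.

\begin{proposition}\label{prop:small}
Every $\T$-null sheaf $X$ is small.
\end{proposition}

\begin{proof}
We first show that there merely exists a surjection onto $X$ from a small sheaf.
By Proposition~\ref{prop:pointwise} we may assume that the context is $\Delta Y$.
Let $R(y)\subseteq\A$ be the set of all realizers of elements of $X_0(y)$, with
$E(r)=\{r\}$. Choose for each $r\in R(y)$ an element $x_r$ that it realizes. This
gives $\Delta R\to X$. If $r$ realizes a vertex $x$, then $(x_r,x)$ is a vertex
of $X^\T$ realized by $r$. Nullness provides a path from $x_r$ to $x$, with a
realizer computed from $r$ and a realizer of $y$. So the map is surjective by
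Proposition~\ref{prop:support}.

The rest of the proof takes place in the sheaf model. We use Rijke's theorem
\cite{join} that the image of a small type in a type with small path types is
small. By induction on $n\geq-2$, the truncation $\|X\|_n$ is small for all
$\T$-null $X$. Indeed, $\|X\|_{n+1}$ is the image of a small type, and its path
types are merely of the form $\|\Path(x,x')\|_n$ with $\Path(x,x')$ again
$\T$-null. It follows that $\lim_n\|X\|_n$ is small.

A fibre of $X\to\lim_n\|X\|_n$ is the limit of a tower of $n$-connected types
$F_n$. For every $k$, it is the equalizer of two endomaps of $\prod_{n\geq k}F_n$.
This product is $k$-connected by Proposition~\ref{prop:choice}, so the fibre is
$(k-1)$-connected. By Proposition~\ref{prop:whitehead} the fibre is contractible.
Hence $X\simeq\lim_n\|X\|_n$.
\end{proof}

\begin{theorem}\label{thm:topos}
The sheaf model for the regular coverage has all the structure listed in
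Theorem~\ref{thm:model}, and in addition:
\begin{enumerate}
\item every proposition is equivalent to one in the univalent and impredicative
universe $\U_\sh$;
\item its category of sets is equivalent to $\RT(\A)$;
\item it satisfies countable choice and Whitehead's principle, and every type is
the limit of its truncations;
\item the univalent universe $\D$ of $\T$-null types in $\V_{0,\sh}$ contains, up
to equivalence, every $\T$-null type of the model. It contains $\N$ and is closed
under sums, identity types and pushouts. Up to equivalence, it contains all
propositions and is closed under products along arbitrary types.
\end{enumerate}
\end{theorem}

\begin{proof}
Claims (1)--(3) follow from Propositions~\ref{prop:resize} and
\ref{prop:support}--\ref{prop:whitehead}, together with the last paragraph of the
preceding proof, which does not use nullness.

The type $\D$ is a sheaf, being a sum of sheaves, and the first assertion of (4)
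is Proposition~\ref{prop:small}. Null types are closed under sums, identity types
and arbitrary products. They include the modest types, hence $\N$ and, by (1),
all propositions. By Proposition~\ref{prop:trees}, a pushout of $\T$-null types
in the cubical assembly model is $\T$-null. By Propositions~\ref{prop:choice} and
\ref{prop:whitehead}, $\T$ is $\sh$-flat. So $\sh$ preserves $\T$-null types by
Proposition~\ref{prop:flat}, and $\D$ is closed under pushouts.
\end{proof}

\begin{remark}\label{rem:susp}
In this model $\U_\sh$ is not closed under suspension, so $\D$ is strictly
larger. Let $Y$ be the set of non-empty subsets $R\subseteq\A$, each realized by
everything. Over $\Delta Y$, put $P:=j\Delta K^{\mathrm r}(R)$. The suspension
$X$ of $P$ is a set whose poles $x_0,x_1$ are equal if and only if $P$ holds. Let
$B(R)=\{0,1\}$, where $b$ is realized by $\langle b,b\rangle$ and by
$\langle2,r\rangle$ for $r\in R$. For $b:\Delta B$, the type
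\[
\sum_{x:X}j\big(P+(b=0)\times\Path(x,x_0)+(b=1)\times\Path(x,x_1)\big)
\]
is a sheaf proposition with well-supported vertices, so it has a section. This
gives a map $\Delta B\to X$ sending $0$ and $1$ to the poles, up to paths. If $X$
were equivalent to a modest type, the poles would be equal, because $0$ and $1$
share a realizer. By Proposition~\ref{prop:support}, one element of $\A$ would
then lie in every non-empty $R$, which is absurd.
\end{remark}

\section{Conclusion and Future Work}

Propositional resizing is consistent with a univalent and impredicative universe
that contains the natural numbers and is closed under pushouts. For Kleene's
first algebra, Theorem~\ref{thm:topos} also gives a model of homotopy type theory
with untruncated universes whose sets form the effective topos.

One natural strengthening is not proved here. The model of
Theorem~\ref{thm:topos} has two impredicative universes. The universe $\U_\sh$ is
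closed under products up to isomorphism, but not under pushouts. The universe
$\D$ is closed under pushouts, but we obtain its closure under large products
only up to equivalence. We do not know whether a model whose sets form $\RT(\A)$
can have one universe with both strong properties, as the model of
Theorem~\ref{thm:main} does. Also, we validate resizing as an axiom, and make no
claim about Voevodsky's judgmental resizing rules.

We expect the truncated types of the regular sheaf model to form the
$\infty$-category studied in \cite{aab,mar1}. Awodey, Frey and Rosolini
\cite{afr} relate cubical assemblies to the extensional realizability topos, and
it would be interesting to compare that topos with the sets of the connected
sheaf model.

\appendix
\section{Details of Pushouts and Simplicial Extensions}

\subsection{Pushouts}\label{app:push}

For maps of types $f:C\to A$ and $g:C\to B$, form the strict double mapping
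cylinder. Its elements at a given stage are $\inl(a)$, $\inr(b)$ and $\push(c,i)$
with $i\neq0,1$, and we set $\push(c,0)=\inl(fc)$ and $\push(c,1)=\inr(gc)$. The
pushout is its local fibrant replacement \cite[Section 3.1]{su}, which freely
adds homogeneous compositions in both directions. The eliminator is defined as
for suspensions. By \cite[Lemma 2.5]{chm}, as used in \cite{su}, a fibration
structure is obtained once transport is defined. We recall the definition from
\cite{chm}, which needs no reversal.

Take a path in the context that is constant on $\varphi$, and either direction
along it. The transports $t_A,t_B,t_C$ are identities on $\varphi$. Since
functions preserve composition up to a path \cite[Section 5.2]{cchm}, there are
paths joining $f(t_Cc)$ with $t_A(fc)$ and $g(t_Cc)$ with $t_B(gc)$, constant on
$\varphi$. Define transport to act by $t_A$ and $t_B$ on the point constructors
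and to commute with homogeneous composition. Send $\push(c,i)$ to the homogeneous
composite with base $\push(t_Cc,i)$, with these paths as sides at $i=0$ and
$i=1$, and with constant side on $\varphi$. This respects the reductions and is
the identity on $\varphi$.

\subsection{Simplicial Extensions}\label{app:anodyne}

\begin{proof}[Proof of Proposition~\ref{prop:anodyne}]
(1) We use the deformation of a simplex onto a horn from \cite{gz}. The $k$-th
horn $\Lambda\subseteq\y[n]$ consists of the maps whose image omits some
$l\neq k$. Suppose $k<n$; the case $k=n$ is dual. Let $h:[n]\times[1]\to[n]$ be
the projection, modified by $h(k+1,0)=k$. It is monotone and induces
$h:\y[n]\times\I\to\y[n]$. We have $h(t,1)=t$ and $h(t,0)\in\Lambda$, and
$h(t,i)\in\Lambda$ whenever $t\in\Lambda$.

Let $x:\y[n]\to\Gamma$, let $a$ be a section over $\Lambda$, and let $w$ be an
extension of $a$ defined on a cofibration $\psi$. Then
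\[
\lambda t.\,\mathsf{comp}^i_0\big(A(x(h(t,i))),\
[\,t\in\Lambda\mapsto a(h(t,i)),\ \psi\mapsto w(h(t,i))\,],\ a(h(t,0))\big)
\]
extends $a$ and agrees with $w$ on $\psi$. So the type of extensions is
contractible. Taking $\psi=\bot$ gives a horn filling operation.

(2) Factor $J_n\to J'_n$ as $J_n\to J''_n\to J'_n$ by the small object argument,
freely attaching fillers for all horns in $\omega$ steps. Simplices of $J''_n$
are finite expressions, so they can be enumerated, and equality, the simplicial
operators and the map to $J'_n$ are computable uniformly in $n$. The map
$J''_n\to J'_n$ is a Kan fibration and a weak equivalence, so it has the lifting
property against boundary inclusions.

Construct a section $\rho:J'_n\to J''_n$ under $J_n$ by recursion on dimension.
For each non-degenerate simplex outside $J_n$, take the first lift in the
enumeration that has the required boundary. The search terminates, so $\rho$ is
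computable uniformly in $n$, and hence tracked in $\A$.

A section of $A$ over $J_n$ extends to $J''_n$ by recursion on expressions, using
the horn fillers of (1). Compose this extension with $\rho$. The only structure
of $A$ used is its composition operation, so the construction is stable under
base change.
\end{proof}

\end{document}
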